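# A short proof of the centralizer characterization of affine K-systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damjanović, Wilkinson, Wu and Xu proved that an ergodic affine map of a compact homogeneous space has a Lie group as its smooth centralizer. They also proved that the affine K-systems are exactly the affine maps whose centralizer is stably affine, or stably a Lie group. We give a short proof in full generality. The rigidity half uses only a linear recurrence and Cramer's rule. The perturbation half is one induction with two cases. In a separate section we recover the Lipschitz version and the equivalence of ergodicity with Lie centralizer, without Moore's theorem on the Mautner phenomenon.

## 1. Introduction

Let $G$ be a connected Lie group and $B$ a closed subgroup, not necessarily discrete. Assume that $X=G/B$ is compact, has dimension $n\ge1$, and carries a $G$-invariant probability measure $\mu$. As in [2], we take the action of $G$ to be effective; see the remark in §5.

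The group $\mathrm{Aff}(X)$ consists of the maps $gB\mapsto a\Phi(g)B$, where $a\in G$ and $\Phi$ is an automorphism of $G$ with $\Phi(B)=B$. It has the $C^0$ topology. Let $Z(f)$ be the centralizer of $f$ in $\mathrm{Diff}^\infty(X)$, with the $C^\infty$ topology.

Let $\mathcal K\subset\mathcal W\subset\mathcal E$ be the sets of affine maps that are respectively K-systems, weakly mixing and ergodic for $\mu$. Put
$$\mathcal A=\{f\in\mathrm{Aff}(X): Z(f)\subset\mathrm{Aff}(X)\},\qquad \mathcal L=\{f\in\mathrm{Aff}(X): Z(f)\text{ is a Lie group}\}.$$

**Main Theorem** ([1, Theorem A]). *We have $\mathcal E\subset\mathcal L$ and $\mathcal K=\operatorname{int}\mathcal A=\operatorname{int}\mathcal L$.*

### Previous proofs

In [1], the inclusions $\mathcal E\subset\mathcal L$ and $\mathcal W\subset\mathcal A$ come from an entry-by-entry analysis of the derivative of a symmetry in a Jordan frame. Zhang [3] streamlined this linear algebra when $B$ is a lattice. The inclusion $\operatorname{int}\mathcal L\subset\mathcal K$ is proved in [1] using towers of fibrations, twisted conjugacy, and separate arguments for abelian, nilpotent, solvable, compact semisimple, noncompact semisimple and mixed groups. Openness of $\mathcal K$ is quoted.

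The shortest route I know of goes through the sequel [2], which proves $\mathcal E=\mathcal L$. It takes $\mathcal E\subset\mathcal L$ from [1]. For the converse, a suspension construction and Moore's theorem [7] give a smooth invariant function, which in turn gives invariant vector fields. To reach the Main Theorem one must add $\mathcal W\subset\mathcal A$ and the theorem $\mathcal K=\operatorname{int}\mathcal E$ of Dani, Brezin–Shub and Starkov [4, 5, 6].

### What is new

The contribution is the proof, which occupies §§3–5.

* The inclusion $\mathcal E\subset\mathcal L$ follows from the Cayley–Hamilton theorem and one dense orbit (Proposition 2). No eigenfunctions appear.
* The inclusion $\mathcal W\subset\mathcal A$ follows from Cramer's rule (Proposition 4). Neither argument needs Jordan blocks or a global frame.
* The perturbation comes from one induction, which ends at a semisimple group or a torus (Proposition 6).

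The proof uses no towers, no suspension, no Mautner phenomenon and no result of [1, 2, 3]. It does not quote $\mathcal K=\operatorname{int}\mathcal E$, but reproves it along the way.

Several ideas are borrowed. The statement of Lemma 5 is from [2, §3], and I claim no novelty for it. Approximation by elements of finite order is the idea of Brezin and Shub [5]. Reduction to toral and semisimple factors is classical [12]. The use of Lemma 3 in Proposition 6 is a variant of Furstenberg's proof of the Borel density theorem [11].

## 2. Notation and quoted results

We regard $G$ as a group of diffeomorphisms of $X$, and its Lie algebra $\mathfrak g$ as a space of vector fields. These fields span every tangent space. They are real analytic, so a nonzero element of $\mathfrak g_{\mathbb C}$ cannot vanish on a nonempty open set.

Write $e^{tV}$ for the flow of $V$. A diffeomorphism $h$ acts on vector fields by push-forward, and on functions by $h_*u=u\circ h^{-1}$. Thus $he^{tV}h^{-1}=e^{t\,h_*V}$.

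*A diffeomorphism $h$ is affine if and only if $h_*\mathfrak g=\mathfrak g$.* Necessity is clear. Conversely, if $h_*\mathfrak g=\mathfrak g$, choose $a\in G$ so that $a^{-1}h$ fixes the point $eB$. Conjugation by $a^{-1}h$ is then an automorphism $\Phi$ of $G$ preserving $B$, and $h(gB)=a\Phi(g)B$.

The measure $\mu$ has a smooth positive density. It is the only $G$-invariant probability measure, so affine maps preserve it.

For an affine map $f$, write $F=f_*|_{\mathfrak g}\in\mathrm{Aut}(\mathfrak g)$ for its *linear part*. For $a\in G$, the linear part of $af$ is $\mathrm{Ad}(a)F$. Call a linear map *neutral* if all its eigenvalues have modulus one.

Let $\mathfrak h_f$ be the ideal generated by the generalized eigenspaces of $F$ for eigenvalues of modulus $\ne1$. It is the smallest $F$-invariant ideal modulo which $F$ is neutral. Let $H_f$ be the corresponding connected normal subgroup.

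Beyond basic Lie theory and ergodic theory, we use five classical results.

* **Dani's criterion** ([4]; see also the appendix to [6]). An affine map $f$ is a K-system if and only if $\overline{H_fB}=G$. The earlier proofs also start from this description of $\mathcal K$.
* **Myers–Steenrod** [8]. The isometry group of a connected Riemannian manifold, with the compact-open topology, is a Lie group acting smoothly. It is compact if the manifold is.
* **Auslander** [9, Theorem 8.24]. Let $A$ be a closed connected solvable normal subgroup of a Lie group $G$, and let $\Gamma\subset G$ be a discrete subgroup. Then the closure of the image of $\Gamma$ in $G/A$ has solvable identity component.
* **Mostow** [9, Theorem 3.3]. If $\Gamma$ is a discrete cocompact subgroup of a connected solvable Lie group with nilradical $N$, then $N/(N\cap\Gamma)$ is compact.
* **Jacobson–Morozov** [10, Ch. VIII, §11, nos. 1–2]. Let $E\ne0$ be an ad-nilpotent element of a real semisimple Lie algebra $\mathfrak g$. There is $E_0\in[E,\mathfrak g]$ with $[E_0,E]=2E$. For every such $E_0$ there is a unique $E_-$ with $[E,E_-]=E_0$ and $[E_0,E_-]=-2E_-$.

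## 3. Small centralizers

**Lemma 1.** *Let $\mathfrak v$ be a finite-dimensional space of smooth vector fields on $X$ that spans every tangent space. Then*
$$\mathrm{Diff}(X,\mathfrak v)=\{h\in\mathrm{Diff}^\infty(X):h_*\mathfrak v=\mathfrak v\}$$
*is a Lie group acting smoothly on $X$. Its topology is both the $C^0$ and the $C^\infty$ topology.*

*Proof.* We first claim that if $h_k\in\mathrm{Diff}(X,\mathfrak v)$ converge uniformly to a diffeomorphism $h$, then $h_*\mathfrak v=\mathfrak v$ and $h_{k*}\to h_*$ on $\mathfrak v$.

Fix $V\in\mathfrak v$ and put $W_k=h_{k*}V$. If $|W_k|\to\infty$ along a subsequence, then a limit point $W\ne0$ of $W_k/|W_k|$ satisfies
$$e^{tW}=\lim h_k\,e^{tV/|W_k|}\,h_k^{-1}=\mathrm{id}$$
for all $t$, which is absurd. So $(W_k)$ is bounded. Every limit point $W\in\mathfrak v$ satisfies $e^{tW}=he^{tV}h^{-1}$, so $W=h_*V$. This proves the claim.

An inner product $q$ on $\mathfrak v$ induces a Riemannian metric $\gamma_q$ on $X$, since each $T_xX$ is a quotient of $\mathfrak v$. Let $Q$ be the connected manifold of all such $q$, with a $\mathrm{GL}(\mathfrak v)$-invariant metric $\gamma_Q$. Give $X\times Q$ the metric equal to $\gamma_q\oplus\gamma_Q$ at $(x,q)$.

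Then $\mathrm{Diff}(X,\mathfrak v)$ acts faithfully on $X\times Q$ by the isometries $(x,q)\mapsto(hx,h_*q)$. If a sequence of these converges to an isometry, the maps $h_k^{\pm1}$ converge uniformly to mutually inverse smooth maps. By the claim, the group is therefore closed in $\mathrm{Isom}(X\times Q)$. By Myers–Steenrod it is a Lie group acting smoothly.

Convergence in this Lie group implies $C^\infty$ convergence. By the claim, it is implied by $C^0$ convergence. ∎

In particular, $\mathrm{Aff}(X)=\mathrm{Diff}(X,\mathfrak g)$ is a Lie group. Centralizers are closed, so $\mathcal A\subset\mathcal L$.

**Proposition 2.** *If $f\in\mathrm{Aff}(X)$ has a dense orbit, then $Z(f)$ is a Lie group acting smoothly on $X$. In particular, $\mathcal E\subset\mathcal L$.*

*Proof.* Let $p$ be the characteristic polynomial of $F$, and $d$ its degree. Let $\mathfrak v$ be the space of all smooth vector fields $Y$ with $p(f_*)Y=0$. It contains $\mathfrak g$ by Cayley–Hamilton, and it is preserved by $Z(f)$.

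Let $x$ have a dense orbit. For $Y\in\mathfrak v$, the vectors
$$y_k=(f_*^kY)(x)=Df^k\big(Y(f^{-k}x)\big)\in T_xX,\qquad k\in\mathbb Z,$$
satisfy the linear recurrence given by $p$, and $p(0)\ne0$. If $y_0=\dots=y_{d-1}=0$, then all $y_k$ vanish. In that case $Y$ vanishes on a dense set, so $Y=0$.

Hence $\dim\mathfrak v\le dn$, and $Z(f)$ is a closed subgroup of the Lie group $\mathrm{Diff}(X,\mathfrak v)$. Finally, an ergodic map has a dense orbit because $\mu$ has full support. ∎

Locally $\mu=|\omega|$ for a volume form $\omega$ that is unique up to sign. So for two $n$-tuples of vector fields, the function
$$J(Y_1,\dots,Y_n;V_1,\dots,V_n)=\omega(Y_1,\dots,Y_n)\,\omega(V_1,\dots,V_n)$$
is globally defined. For a finite-dimensional space $\mathfrak w$ of vector fields, let $J(\mathfrak w)$ be the span of these functions with all arguments in $\mathfrak w$. The surjection $J:\mathfrak w^{\otimes2n}\to J(\mathfrak w)$ is equivariant under every diffeomorphism that preserves $\mu$ and $\mathfrak w$.

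Wherever $\mathbf V=(V_1,\dots,V_n)$ is a basis of the tangent space, Cramer's rule gives
$$Y=\sum_{i=1}^n\frac{J(V_1,\dots,V_{i-1},Y,V_{i+1},\dots,V_n;\mathbf V)}{J(\mathbf V;\mathbf V)}\,V_i.\tag{1}$$

**Lemma 3.** *If $\mathfrak w\supset\mathfrak g$ and $J(\mathfrak w)$ consists of constants, then $\mathfrak w=\mathfrak g$ and $B$ is discrete.*

*Proof.* Choose $\mathbf V\in\mathfrak g^n$ that is a basis at one point. Then $J(\mathbf V;\mathbf V)$ is a nonzero constant, so $\mathbf V$ is a basis at every point. By (1), each $Y\in\mathfrak w$ is a constant linear combination of the $V_i$. Thus $\mathfrak w=\mathfrak g$ and $\dim G=n$. ∎

**Proposition 4.** $\mathcal W\subset\mathcal A$.

*Proof.* Let $f\in\mathcal W$ and $h\in Z(f)$. The space $\mathfrak w=\mathfrak g+h_*\mathfrak g$ is finite-dimensional and $f_*$-invariant, so the same is true of $J(\mathfrak w)\subset L^2(\mu)$. Since $f_*$ is unitary, $J(\mathfrak w)_{\mathbb C}$ is spanned by eigenfunctions. These are constant by weak mixing. Lemma 3 gives $h_*\mathfrak g=\mathfrak g$. ∎

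## 4. Large centralizers

A *first integral* of $f$ is a nonconstant smooth $f$-invariant function $X\to\mathbb R$.

If a power $f^m$ has a first integral $\phi$, then $f$ has one too. Indeed, the elementary symmetric functions of $\phi,\phi\circ f,\dots,\phi\circ f^{m-1}$ are $f$-invariant. If they were all constant, $\phi$ would take only finitely many values on the connected space $X$.

**Lemma 5.** *If $f\in\mathrm{Aff}(X)$ has a first integral $\phi$, then there are nonzero smooth $f$-invariant vector fields $Y_1,Y_2,\dots$ with disjoint supports. In particular, $f\notin\mathcal L$.*

*Proof.* The linear map $V\mapsto V\phi$ from $\mathfrak g_{\mathbb C}$ to $C^\infty(X,\mathbb C)$ is nonzero and intertwines $F$ with $f_*$. So its image contains a function $u\ne0$ with $f_*u=\lambda u$, where $\lambda$ is an eigenvalue of $F$. Since $f_*$ preserves the sup norm, $|\lambda|=1$.

Choose $V\in\mathfrak g_{\mathbb C}\setminus\{0\}$ with $FV=\lambda V$. Then $\bar uV$ is $f$-invariant. By analyticity, $V(x)\ne0$ at some point $x$ where $u(x)\ne0$. So the real or the imaginary part of $\bar uV$ is an invariant field $Y$ with $Y(x)\ne0$.

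Since $u(x)\ne0$, we have $d\phi(x)\ne0$. Hence $\phi(\{Y\ne0\})$ contains an open interval. Choose nonzero bump functions $\beta_k$ with disjoint supports in this interval, and put $Y_k=(\beta_k\circ\phi)\,Y$.

For every $m$, the map $t\mapsto e^{t_1Y_1}\cdots e^{t_mY_m}$ from $\mathbb R^m$ to $Z(f)$ is continuous, and it is injective near $0$. So $Z(f)$ is not a finite-dimensional manifold. ∎

**Proposition 6.** *If $f\in\mathrm{Aff}(X)$ and $\overline{H_fB}\ne G$, then there are $a\in G$ arbitrarily close to $e$ such that $af$ has a first integral.*

*Proof.* Let $A$ be a connected normal Lie subgroup whose Lie algebra $\mathfrak a$ is $F$-invariant, and suppose $\overline{AB}\ne G$. Then $f$ induces an affine map $f_A$ of $X_A=G/\overline{AB}$. After dividing $G$ by the kernel of its action on $X_A$, we are again in the setting of §1. We note three facts.

* The linear part of $f_A$ is a quotient of the map induced by $F$ on $\mathfrak g/\mathfrak a$.
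* The conclusion for $f_A$ implies the conclusion for $f$. Small translations lift to small translations, and first integrals pull back.
* If $A\ne\{e\}$, then $\dim X_A<\dim X$, since $A\not\subset B$ by effectiveness.

Taking $A=H_f$, it suffices to prove the conclusion whenever $F$ is neutral. We do this by induction on $\dim X$.

**Case 1: $G$ is semisimple.** The group $\mathrm{Aut}(\mathfrak g)$ is algebraic, with Lie algebra $\mathrm{ad}\,\mathfrak g$. So the Jordan decomposition of $F$ has the form $F=S\exp(\mathrm{ad}\,E)$, where $S$ is a semisimple automorphism, $\mathrm{ad}\,E$ is nilpotent, and $SE=E$. As $F$ is neutral, the group $\overline{\langle S\rangle}$ is compact.

We claim that $F$ is a limit of automorphisms of finite order. Torsion elements are dense in any compact abelian Lie group, which settles the case $E=0$.

If $E\ne0$, apply Jacobson–Morozov. Averaging over $\overline{\langle S\rangle}$, we may take $E_0$ fixed by $S$. Then $E_-$ is fixed by $S$, by uniqueness. For $\varepsilon>0$, the element $E-\varepsilon E_-$ corresponds to
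$$\begin{pmatrix}0&1\\-\varepsilon&0\end{pmatrix}\in\mathfrak{sl}_2(\mathbb R).$$
It therefore generates a circle in $\mathrm{Aut}(\mathfrak g)$, and this circle commutes with $S$. So $S\exp\mathrm{ad}(E-\varepsilon E_-)$ lies in a compact abelian subgroup. It tends to $F$ as $\varepsilon\to0$, and the claim follows.

The map $\mathrm{Ad}:G\to\mathrm{Aut}(\mathfrak g)$ is open. So there are $a$ arbitrarily close to $e$ such that some power $(af)^m$, $m\ge1$, acts trivially on $\mathfrak g$. This power commutes with $G$. It also preserves the metric $\gamma_q$ induced by any inner product $q$ on $\mathfrak g$. The closed group $C$ of isometries that it generates is thus compact and abelian, and commutes with $G$.

If $C$ were transitive, each element of $G$ would agree with an element of $C$ at one point, and hence everywhere. Then $G$ would be abelian, which is false. So $C$ has two distinct orbits. Take a smooth function equal to $0$ on one and $1$ on the other, and average it over $C$. This gives a first integral of $(af)^m$, so $af$ has one too.

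**Case 2: $G$ is not semisimple.** Let $N$ be the nilradical of $G$, and $A$ the identity component of the center of $N$. Then $A$ is nontrivial, closed, abelian and characteristic. If $\overline{AB}\ne G$, apply the induction hypothesis to $f_A$. So assume $\overline{AB}=G$. We show that $X=G$ is a torus.

For $V\in\mathfrak a$ we have $(\mathrm{ad}\,V)^2=0$. So $A$ acts unipotently on $\mathfrak g$, and hence on $J(\mathfrak g)$. It also preserves the $L^2$ norm, so it acts trivially on $J(\mathfrak g)$. Since $A$ has a dense orbit, $J(\mathfrak g)$ consists of constants. By Lemma 3, $B$ is discrete.

The image of $B$ is dense in $G/A$. By Auslander's theorem $G/A$ is solvable, and hence so is $G$. By Mostow's theorem the orbit $NB/B$ is compact. It is also dense, so $NB=G$. Since $B$ is countable and $G$ is connected, $N=G$.

Thus $A$ is central, and $B$ is normalized by $\overline{AB}=G$. Effectiveness gives $B=\{e\}$. So $X=G=A$ is a torus.

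Now $f(x)=Mx+b$ on $\mathbb R^n/\mathbb Z^n$, with $M\in\mathrm{GL}_n(\mathbb Z)$ neutral. By Kronecker's theorem, the eigenvalues of a neutral integer matrix are roots of unity. So some power $M^m$ fixes a nontrivial character $\chi$.

A small translation $a$ makes $b$ rational. Then $(af)^m(x)=M^mx+c$ with $c$ of finite order $r$, and $\operatorname{Re}(\chi^r)$ is a first integral of $(af)^m$. Again $af$ has one too. ∎

## 5. Proof of the Main Theorem

**Lemma 7.** *$\mathcal K$ is open in $\mathrm{Aff}(X)$.*

*Proof.* Let $f\in\mathcal K$. By Lemma 1, the identity component of $\mathrm{Aff}(X)$ is an open connected Lie subgroup. It acts transitively, preserves $\mu$, and is normalized by $f$. The K-property does not depend on the presentation of $X$, so we may use this group in place of $G$. It then suffices to show that if $a_k\to e$ in $G$, then $a_kf\in\mathcal K$ along a subsequence.

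Put $F_k=\mathrm{Ad}(a_k)F$ and $\mathfrak h_k=\mathfrak h_{a_kf}$. The ideal $\mathfrak h_k$ is invariant under $F_k$ and $\mathrm{Ad}(a_k)$, and hence under $F$. The characteristic polynomial of $F$ on $\mathfrak g/\mathfrak h_k$ divides that of $F$ on $\mathfrak g$. Passing to a subsequence, we may assume it is a fixed polynomial $p$.

Give $\mathfrak g/\mathfrak h_k$ the quotient of a fixed inner product on $\mathfrak g$. The maps induced on it by $F$ and $F_k$ are uniformly bounded, and their difference tends to zero. So the characteristic polynomials of $F_k$ on $\mathfrak g/\mathfrak h_k$ converge to $p$. Their roots lie on the unit circle, and so do those of $p$.

Thus $F$ is neutral modulo $\mathfrak h_k$, which means $\mathfrak h_f\subset\mathfrak h_k$. Dani's criterion gives $a_kf\in\mathcal K$. ∎

*Proof of the Main Theorem.* Proposition 2 gives $\mathcal E\subset\mathcal L$. By Proposition 4 and Lemma 1, we have $\mathcal K\subset\mathcal W\subset\mathcal A\subset\mathcal L$. Since $\mathcal K$ is open,
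$$\mathcal K\subset\operatorname{int}\mathcal A\subset\operatorname{int}\mathcal L.$$
If $f\notin\mathcal K$, then $\overline{H_fB}\ne G$ by Dani's criterion. By Proposition 6, $f$ is a limit of affine maps that have first integrals. By Lemma 5 these are not in $\mathcal L$, so $f\notin\operatorname{int}\mathcal L$. ∎

A map with a first integral is not ergodic, so we have also proved $\mathcal K=\operatorname{int}\mathcal E$.

**Remark.** A non-effective presentation of $X$ defines a subgroup of $\mathrm{Aff}(X)$ that contains all translations. Our perturbations are translations, so $\mathcal E\subset\mathcal L$ and $\mathcal K=\operatorname{int}\mathcal L$ hold in that subgroup too. If $G$ is simply connected and acts with discrete kernel, the subgroup is all of $\mathrm{Aff}(X)$.

The statement about $\mathcal A$ does need a convention of this kind. Take $G=\mathbb R^2\times\mathbb T^2$, $B=\mathbb Z^2\times\{0\}$ and a hyperbolic $M\in\mathrm{SL}_2(\mathbb Z)$. Exchanging the two factors of $X=\mathbb T^2\times\mathbb T^2$ commutes with $M\times M$, but is not induced by an automorphism of $G$.

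## 6. Complements

This section is not needed for the Main Theorem. One more lemma gives Theorems B and C of [1] and the main theorem of [2]. In [2, §2] the lemma is deduced from Moore's theorem by suspension. Here is a direct proof.

**Lemma 8.** *Let $f\in\mathrm{Aff}(X)$ and $|\lambda|=1$. Every $v\in L^2(\mu)$ with $f_*v=\lambda v$ is an $L^2$ limit of smooth solutions of the same equation.*

*Proof.* We may assume that $v$ is not constant. Write $gw=g_*w$ for the unitary action of $G$ on $L^2$. The unitary operator $U=\lambda^{-1}f_*$ fixes $v$ and satisfies $Ue^VU^{-1}=e^{FV}$ for $V\in\mathfrak g$.

Give the orbit $O=Gv$ the analytic manifold structure of $G/G_v$, where $G_v$ is the stabilizer of $v$. The inclusion $O\to L^2$ is continuous, and $U$ acts on $O$ as a diffeomorphism. Let $\bar G$ be the quotient of $G$ that acts effectively on $O$. Then $F$ descends to its Lie algebra $\bar{\mathfrak g}$. We claim that $F$ preserves an inner product on $\bar{\mathfrak g}$.

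Take a compact coordinate ball $\Delta\subset O$ centered at $v$, and put $\delta=\min_{w\in\partial\Delta}\|w-v\|>0$. Let $\Omega$ be the connected component of $v$ in $\{w\in O:\|w-v\|<\delta\}$. It is open, $U$-invariant and contained in $\Delta$. For $V\in\bar{\mathfrak g}$, put
$$\rho(V)=\sup\{\|e^{tV}w-w\|:\ w\in\Omega,\ |t|\le1\}.$$
This function has the following properties.

* It is continuous, since $\overline\Omega$ is compact.
* It is $F$-invariant, since $U$ is unitary and preserves $\Omega$.
* It is nondecreasing along rays from $0$, and $\rho(0)=0$.
* It is positive for $V\ne0$, since a nonzero analytic vector field on $O$ cannot vanish on $\Omega$.

Fix a norm on $\bar{\mathfrak g}$ and put $c=\min_{|V|=1}\rho(V)>0$. Then $\{\rho<c\}$ is a bounded $F$-invariant neighborhood of $0$. So the group generated by $F$ on $\bar{\mathfrak g}$ is bounded, and averaging over its closure proves the claim.

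Let $\kappa$ be a smooth probability density on $\bar{\mathfrak g}$ that is radial for this inner product and has small support. Then
$$v_\kappa=\int_{\bar{\mathfrak g}}\kappa(V)\,e^Vv\;dV$$
is fixed by $U$ and is close to $v$. The measure $\exp_*(\kappa\,dV)$ on $\bar G$ is smooth. Using a local trivialization of $G\to\bar G$, write it as the image of a smooth compactly supported measure $\nu$ on $G$. Then $v_\kappa=\int_G gv\,d\nu(g)$. Its pullback to $G$ is the convolution of $\nu$ with a locally integrable function, so $v_\kappa$ is smooth. ∎

**Theorem 9** ([1, Theorems B and C], [2]). *Let $f\in\mathrm{Aff}(X)$.*

1. *If $f$ is ergodic, every bi-Lipschitz homeomorphism commuting with $f$ is a smooth diffeomorphism. If $f$ is weakly mixing, every such homeomorphism is affine.*
2. *If $f$ is not ergodic, then $f\notin\mathcal L$, and there is a continuous injective homomorphism $C_c^\infty((0,1))\to Z(f)$. In particular, $\mathcal E=\mathcal L$.*
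3. *If $f\notin\mathcal K$, then (2) applies to $af$ for some $a\in G$ arbitrarily close to $e$.*

*Proof.* (1) The eigenspaces of an ergodic map in $L^2$ are one-dimensional. By Lemma 8, all eigenfunctions are therefore smooth.

Let $h$ be bi-Lipschitz and commute with $f$. By Rademacher's theorem, $\mathfrak w=\mathfrak g+h_*\mathfrak g$ is a finite-dimensional $f_*$-invariant space of bounded measurable fields, taken modulo null sets. As in Proposition 4, $J(\mathfrak w)_{\mathbb C}$ is spanned by eigenfunctions, so it consists of smooth functions. Cramer's rule, applied with local frames from $\mathfrak g$, shows that every $h_*V$ with $V\in\mathfrak g$ is smooth.

In local coordinates, the identities $Dh(x)V(x)=(h_*V)(h(x))$ now read $Dh(x)=\Psi(x,h(x))$ almost everywhere, with $\Psi$ smooth. So $h$ is $C^1$, and by induction $C^\infty$. The same holds for $h^{-1}$. The weakly mixing case follows from Proposition 4.

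(2) By Lemma 8 with $\lambda=1$, the map $f$ has a first integral. Lemma 5 gives $f\notin\mathcal L$ and provides fields $Y_k$. Scale them down so that $\|Y_k\|_{C^k}\le2^{-k}$ and $e^{tY_k}\ne\mathrm{id}$ for $0<|t|\le k$.

Let $(s_k)$ list every rational in $(0,1)$ infinitely often. For $\psi\in C_c^\infty((0,1))$, put $Y_\psi=\sum_k\psi(s_k)Y_k$. These fields are smooth and $f$-invariant. They commute, and they depend linearly and continuously on $\psi$. So $\psi\mapsto e^{Y_\psi}$ is a continuous homomorphism into $Z(f)$.

If $\psi\ne0$, then $0<|\psi(s_k)|\le k$ for some $k$. On the set $\{Y_k\ne0\}$, the map $e^{Y_\psi}$ equals $e^{\psi(s_k)Y_k}$, which is not the identity there. So the homomorphism is injective.

(3) This follows from Dani's criterion and Proposition 6. ∎
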